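\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{claim}{Claim}[lemma]

\newcommand{\cin}{\operatorname{Int}}
\newcommand{\cex}{\operatorname{Ext}}

\begin{document}

\title{Planar Graphs are $(3,1)$-Choosable with Defect One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a \emph{$(k,d)$-list assignment}, every vertex of a graph has at least $k$ colors and the endpoints of every edge have at most $d$ colors in common.
\v Skrekovski asked whether every planar graph can be properly colored from every $(3,1)$-list assignment.
We prove that this holds up to a matching: every planar graph has a coloring from such lists in which each vertex has at most one neighbor of its own color.
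No cycles are forbidden and no list needs a fourth color.
The statement becomes false if the lists have size two, or if adjacent lists may share two colors.
The question for proper colorings remains open.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph, and let $L$ give each vertex $v$ a list $L(v)$ of colors.
A \emph{coloring from $L$} is a map $\varphi$ with $\varphi(v)\in L(v)$ for every $v$.
It has \emph{defect $s$} if each vertex has at most $s$ neighbors of its own color.
Thus defect $0$ means proper, and defect $1$ means that the monochromatic edges form a matching.
We call $L$ a \emph{$(k,d)$-list assignment} if all lists have size at least $k$ and $|L(x)\cap L(y)|\le d$ for all edges $xy$.
The graph is \emph{$(k,d)$-choosable with defect $s$} if it has a coloring with defect $s$ from every $(k,d)$-list assignment.
For $s=0$ we just say \emph{$(k,d)$-choosable}.

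Planar graphs are $5$-choosable by a theorem of Thomassen~\cite{thomassen}, and Voigt~\cite{voigt} showed that lists of size four do not always suffice.
Kratochv\'{\i}l, Tuza, and Voigt~\cite{ktv} began the study of how much can be saved when adjacent lists are separated.
They proved that planar graphs are $(4,1)$-choosable and asked whether they are $(4,2)$-choosable, which Zhu~\cite{zhu} has since confirmed.
The corresponding problem for lists of size three is due to \v Skrekovski~\cite{riste}.

\begin{conjecture}\label{conj}
Every planar graph is $(3,1)$-choosable.
\end{conjecture}

The conjecture holds for triangle-free planar graphs~\cite{ktv}.
Choi, Lidick\'y, and Stolee~\cite{cls} proved it when there are no $4$-cycles, and when there are neither $5$-cycles nor $6$-cycles.
Other restrictions on short cycles were treated by Chen, Lih, and Wang~\cite{clw} and by Casselgren, Granholm, and Raspaud~\cite{cgr}; see~\cite{ce} for a recent account.
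For arbitrary planar graphs, Kierstead and Lidick\'y~\cite{kl} showed that an independent set of vertices may have lists of size three, as long as all other lists have size four.

A standard way to measure how close a list coloring statement is to being true is to allow a defect.
Cushing and Kierstead~\cite{ck} proved that arbitrary lists of size four give defect $1$ in planar graphs.
Eaton and Hull~\cite{eh} and \v Skrekovski~\cite{riste-improper} proved that arbitrary lists of size three give defect $2$.
Defect $1$ is impossible with three colors even when all lists are equal, as shown by Cowen, Cowen, and Woodall~\cite{ccw}.
To our knowledge, defect $2$ was also the best known bound for $(3,1)$-list assignments.
Our main result is that Conjecture~\ref{conj} holds for all planar graphs up to a matching.

\begin{theorem}\label{thm:main}
Every planar graph is $(3,1)$-choosable with defect $1$.
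\end{theorem}

The proof needs only two colors at each vertex of the outer face, so it also gives the following.

\begin{theorem}\label{thm:outer}
Every outerplanar graph is $(2,1)$-choosable with defect $1$.
\end{theorem}

Neither hypothesis on the lists in Theorem~\ref{thm:main} can be weakened.

\begin{proposition}\label{prop:sharp}
For every $s$, some planar graph is not $(2,1)$-choosable with defect $s$.
Moreover, some planar graph is not $(3,2)$-choosable with defect $1$.
\end{proposition}

So the only one of the three parameters in Theorem~\ref{thm:main} that might still be improved is the defect.
That improvement is Conjecture~\ref{conj} itself, which we do not prove.

Our argument is an induction on the outer face in the manner of Thomassen~\cite{thomassen}.
Two features come from the proof for graphs without $4$-cycles in~\cite{cls}: we precolor a path with up to three vertices, and we keep those chords that cut off a single triangle.
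Unlike that proof, ours lets vertices with lists of size two be adjacent.
Its main step colors up to three consecutive vertices near the precolored path so that no interior vertex loses more than one color.
The middle one of the three is colored last, and a monochromatic edge gives it the freedom to do so.

Section~\ref{sec:matching} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:outer}.
The examples for Proposition~\ref{prop:sharp} are in Section~\ref{sec:conclusion}.

\subsection{Preliminaries and Notation}

Colorings need not be proper.
A vertex with a list of size $d$ is an \emph{$Ld$-vertex}.

Let $K$ be a cycle in a plane graph $G$.
A vertex is \emph{inside} $K$ if it lies in the open disc bounded by $K$.
We write $\cin_K(G)$ for the part of $G$ in the closed disc, and $\cex_K(G)$ for the part of $G$ not in the open disc.
A \emph{chord} of $K$ is an edge outside $E(K)$ with both endpoints on $K$.
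If $K$ bounds the outer face, then a chord $Q$ cuts the closed disc into two closed discs, and the subgraphs drawn in them are the \emph{$Q$-components} of $G$.

It is convenient to record the shared color of two lists on the edge between them.
This leads to the adapted colorings of Hell and Zhu~\cite{hz}, a connection noted in~\cite{ekt}.
Let $c$ be an edge coloring of $G$, not necessarily proper.
We call $c$ \emph{admissible} if no triangle has exactly two colors on its edges.
Equivalently, whenever two edges of a triangle have the same color, so does the third.
Given a partial vertex coloring $\varphi$, we use the following terms.
\begin{itemize}
\item A colored vertex $x$ \emph{hits} its neighbor $z$ if $\varphi(x)=c(xz)$.
\item An edge is \emph{used} if at least one of its endpoints hits the other.
\item An edge is a \emph{conflict} if each of its endpoints hits the other.
\item A vertex $z\notin X$ is \emph{hit twice} by a set $X$ if it is hit by two vertices of $X$ that have different colors.
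\end{itemize}

\begin{lemma}\label{lem:used}
If $c$ is admissible and the edge $xy$ is used, then no vertex is hit twice by $\{x,y\}$.
Consequently, if both edges of a path $xyx'$ are used, then a vertex that is hit twice by $\{x,y,x'\}$ is hit twice by $\{x,x'\}$ and is not hit by $y$.
\end{lemma}

\begin{proof}
Say $\varphi(x)=c(xy)$, and let $z$ be hit by both $x$ and $y$.
Then $c(xz)=c(xy)$, so $c(yz)=c(xy)$ by admissibility.
Hence $\varphi(y)=c(yz)=\varphi(x)$.
In the second statement, the two vertices with different colors must therefore be $x$ and $x'$.
If $y$ hit the vertex as well, we would have $\varphi(x)=\varphi(y)=\varphi(x')$.
\end{proof}

\section{Allowing a matching}\label{sec:matching}

Theorems~\ref{thm:main} and~\ref{thm:outer} are special cases of the next theorem, which is suited to induction.
The only vertex of a one-vertex path counts as an end of that path.

\begin{theorem}\label{thm:strong}
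Let $G$ be a plane graph with an admissible edge coloring $c$.
Let $P$ be a possibly empty path with at most three vertices that lies on the boundary of the outer face.
Let $\varphi$ be a coloring of $V(P)$, and let $L$ give lists to the other vertices.
Assume that
\begin{enumerate}[(i)]
\item every list has size two or three, and every $L2$-vertex is on the outer face,
\item if $P$ has three vertices, then both of its edges are used,
\item no $L2$-vertex is hit twice by $V(P)$.
\end{enumerate}
Then $\varphi$ can be extended to $G$ using colors from $L$, so that the conflicts with an endpoint outside $P$ form a matching that covers no end of $P$.
\end{theorem}

The matching is allowed to cover the middle vertex of a three-vertex path.

To deduce Theorems~\ref{thm:main} and~\ref{thm:outer}, first shrink the lists to size exactly three or exactly two, respectively.
Let $c(xy)$ be the color in $L(x)\cap L(y)$ if there is one, and otherwise a new color that appears nowhere else.
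If $xyz$ is a triangle and $c(xy)=c(xz)=a$, then $a\in L(y)\cap L(z)$, so $c(yz)=a$.
Thus $c$ is admissible.
In a coloring from $L$, every edge whose endpoints have the same color is a conflict.
It remains to apply Theorem~\ref{thm:strong} with $P$ empty.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
We call data satisfying the hypotheses an \emph{instance}, and an extension as in the conclusion a \emph{solution}.
We denote an instance by $(H,R)$, where $H$ is the graph and $R$ is the precolored path; colors and lists are inherited unless we say otherwise.
Condition~(i) passes to subgraphs.
By Lemma~\ref{lem:used}, condition~(iii) holds automatically when the path has at most one vertex or is a single used edge.

Suppose that some instance $(G,P)$ has no solution.
Choose it with $|V(G)\setminus V(P)|$ minimum and, subject to this, with $|V(G)|+|E(G)|$ minimum.
Every instance that is \emph{smaller} in this order can be solved.
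Clearly $V(G)\ne V(P)$.

The first claim lets us fill in short cycles after their vertices have been colored.

\begin{claim}\label{cl:short}
Let $K$ be a cycle $x_1x_2x_3$ or $x_1x_2x_3x_4$ of $G$ that has a vertex outside $P$.
Let the vertices of $K$ be colored so that $x_1x_2$ and $x_2x_3$ are used.
Assume that one of the following holds:
\begin{enumerate}[(a)]
\item $K$ is a triangle,
\item all edges of $K$ are used,
\item no vertex inside $K$ is adjacent to both $x_1$ and $x_3$.
\end{enumerate}
Then the vertices inside $K$ can be colored from $L$ so that the conflicts with an endpoint inside $K$ form a matching that covers no vertex of $K$.
\end{claim}

\begin{proof}
The vertices inside $K$ are not on the outer face, so they are $L3$-vertices.
We use induction on their number.

Suppose first that none of them is hit twice by $\{x_1,x_3\}$, as is the case under~(c).
By Lemma~\ref{lem:used}, none is hit twice by $\{x_1,x_2,x_3\}$.
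Let $H=\cin_K(G)-\{x_1,x_2,x_3\}$.
Whenever a vertex inside $K$ is hit by $x_i$ with $i\le 3$, remove $\varphi(x_i)$ from its list.
Each list loses at most one color, and the vertices that lose a color are on the outer face of $H$.
Take $x_4$ as the precolored path, or the empty path if $K$ is a triangle.
This instance is smaller than $(G,P)$, because $K$ has a vertex outside $P$.
Its solution is the required coloring.

Now suppose that a vertex $w$ inside $K$ is hit twice by $\{x_1,x_3\}$.
Then (a) or (b) holds, so every other vertex of $K$ is joined to both $x_1$ and $x_3$ by used edges.
By Lemma~\ref{lem:used}, no such vertex hits $w$.
Give $w$ a color from $L(w)\setminus\{\varphi(x_1),\varphi(x_3)\}$.
No edge from $w$ to $K$ is a conflict.
The path $x_1wx_3$ has both edges used, and it cuts the disc bounded by $K$ into two discs.
Each is bounded by a triangle or by a $4$-cycle with all edges used, and each has fewer vertices inside.
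We finish by applying the induction hypothesis to both.
\end{proof}

\begin{claim}\label{cl:connected}
$G$ is $2$-connected and $P$ has at least two vertices.
\end{claim}

\begin{proof}
If $P$ is empty, color a vertex of the outer face from its list and take it as the precolored path.
A solution of this smaller instance solves $(G,P)$, so $P$ is nonempty.
Also $G$ is connected, since otherwise we solve its components separately.

Suppose that $G=G_1\cup G_2$, where $G_1$ and $G_2$ are connected, have at least two vertices each, and meet in a single vertex $x$.
If $P$ lies in one of them, say $G_1$, then we solve $(G_1,P)$ and afterwards $(G_2,x)$.
Here $x$ is on the outer face of $G_2$, since a path in $G_1$ joins it to $P$.
The second solution does not cover $x$, so the two solutions combine.
If $P$ lies in neither, then $x$ is the middle vertex of $P$, and each $G_i$ contains one edge of $P$.
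We solve each $G_i$ with that used edge as the precolored path, and again the solutions combine.
Hence $G$ has no cut-vertex.
Instances with at most two vertices are trivial, so $G$ is $2$-connected.

Let $C$ be the cycle bounding the outer face.
Suppose that $P$ is a single vertex $u$, and let $u'$ be a neighbor of $u$ along $C$.
By planarity, at most one vertex $t$ of $C$ is adjacent to both $u$ and $u'$.
If $u$ hits $u'$, choose $\varphi(u')\in L(u')\setminus\{\varphi(u)\}$.
Otherwise choose $\varphi(u')\in L(u')$, different from $c(u't)$ if $t$ exists.
In both cases $uu'$ is not a conflict, and no $L2$-vertex is hit twice by $\{u,u'\}$.
A solution of the smaller instance $(G,uu')$ solves $(G,P)$.
\end{proof}

From now on, $C$ is the outer cycle, $u$ and $u'$ are the ends of $P$, and $y$ is the middle vertex of $P$ if there is one.

\begin{claim}\label{cl:twice}
No vertex is hit twice by $V(P)$.
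\end{claim}

\begin{proof}
Suppose that $w$ is hit twice.
By (iii) it is an $L3$-vertex, and by Lemma~\ref{lem:used} it is hit by $u$ and $u'$ but not by $y$.
Give $w$ a color from $L(w)\setminus\{\varphi(u),\varphi(u')\}$, so that no edge from $w$ to $P$ is a conflict.

Let $K$ be the cycle formed by $P$ and $uwu'$.
Since $P$ is a subpath of $C$, every edge at $y$ belongs to $\cin_K(G)$.
Let $G'$ be obtained from $\cex_K(G)$ by deleting the edges of $P$, and also $y$ if it exists.
The path $uwu'$ lies on the outer face of $G'$ and both of its edges are used.
By Lemma~\ref{lem:used} and (iii), no $L2$-vertex is hit twice by $\{u,w,u'\}$.
So $(G',uwu')$ is a smaller instance.
Solve it, and color the inside of $K$ by Claim~\ref{cl:short}(a) or~(b).
This solves $(G,P)$.
\end{proof}

By Claim~\ref{cl:twice}, removing a color from an $L3$-vertex of $C$ leaves an instance, and that instance still has no solution.
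We may therefore assume that \emph{the $L2$-vertices are exactly the vertices of $C-V(P)$}.

\begin{claim}\label{cl:edges}
Let $e$ be an edge not in $P$.
Then $e$ has an endpoint outside $P$, and $c(e)\in L(v)$ for each such endpoint $v$.
Moreover, every vertex of $P$ hits all of its neighbors outside $P$.
\end{claim}

\begin{proof}
An edge $e$ for which one of these statements fails either has both endpoints in $P$ or can never be a conflict.
A solution of the smaller instance $(G-e,P)$ would then solve $(G,P)$.
\end{proof}

The next two claims describe the chords of $C$.

\begin{claim}\label{cl:middle}
No chord of $C$ is incident with $y$.
\end{claim}

\begin{proof}
Suppose that $Q=yt$ is a chord.
By Claim~\ref{cl:edges}, $y$ hits $t$, and $L(t)=\{\varphi(y),\gamma\}$ for some color $\gamma\neq\varphi(y)$.
Write $u_1=u$ and $u_2=u'$, and let $G_i$ be the $Q$-component containing $u_i$.
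Call $G_i$ \emph{blocked} if it has an $L2$-vertex $s_i$ that is adjacent to both $u_i$ and $t$ and satisfies
\[
c(s_it)=\gamma\ne\varphi(u_i).
\]

Assume first that one side, say $G_2$, is not blocked.
Solve $(G_1,u_1y)$.
The solution does not cover $y$, so $t$ receives the color $\gamma$.
Both edges of the path $u_2yt$ are used.
An $L2$-vertex of $G_2$ that is hit twice by this path would be hit twice by $\{u_2,t\}$, and then $G_2$ would be blocked.
Hence $(G_2,u_2yt)$ is a smaller instance, and we solve it.
If $u_2t$ is an edge, then $\varphi(u_2)=\varphi(y)\ne\gamma$ by Claims~\ref{cl:twice} and~\ref{cl:edges}, so this edge is not a conflict.
Only the first solution can cover $t$, only the second can cover $y$, and neither covers $u_1$ or $u_2$.
Together they solve $(G,P)$.

So both sides are blocked.
By Claim~\ref{cl:edges}, $c(u_is_i)=\varphi(u_i)$ and $\gamma\in L(s_i)$.
The vertex $u_i$ is not adjacent to $t$, since the triangle $u_is_it$ would have two edges of color $\varphi(u_i)$ and one of color $\gamma$.
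Set
\[
\varphi(t)=\varphi(y),\qquad \varphi(s_1)=\varphi(s_2)=\gamma .
\]
Now $yt$ is a conflict.
The only other possible edges between colored vertices with an endpoint outside $P$ are $u_is_i$, $ys_i$ and $s_it$.
None of them is a conflict, because $u_i$, $y$ and $t$ do not have the color $\gamma$.

All edges of the $4$-cycle $K_i=u_iyts_i$ are used, so we can color its inside by Claim~\ref{cl:short}(b).
If $R$ is one of the edges $u_is_i$ and $s_it$, and $R$ is a chord of $C$, let $H$ be the $R$-component that does not contain $y$.
Since $R$ is used, we can solve $(H,R)$.
These steps color the rest of $G_i$ and create no conflict at a vertex of $K_i$.
Doing this for $i=1,2$ solves $(G,P)$.
\end{proof}

By Claim~\ref{cl:middle}, for each chord $Q$ of $C$, exactly one $Q$-component contains $P$.

\begin{claim}\label{cl:chord}
For every chord $Q=xz$ of $C$, the $Q$-component that does not contain $P$ is a triangle $xzt$ with $c(xt)\ne c(zt)$.
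\end{claim}

\begin{proof}
Let $G_1$ and $G_2$ be the $Q$-components, with $P\subseteq G_1$.
By planarity, at most one vertex of $C$ in $G_2$ is adjacent to both $x$ and $z$.
Suppose that there is no such vertex, or that its edges to $x$ and $z$ have the same color.
Then $(G_2,xz)$ is a smaller instance for every coloring of $x$ and $z$.
Solving $(G_1,P)$ and then $(G_2,xz)$ solves $(G,P)$.

So there is such a vertex $t$, and $c(xt)\ne c(zt)$.
Suppose that $G_2$ has a fourth vertex.
Let $G_1^+$ consist of $G_1$ and the path $xtz$, and solve the smaller instance $(G_1^+,P)$.
If $t$ is not hit twice by $\{x,z\}$ in this solution, erase the color of $t$ and solve $(G_2,xz)$.
If $t$ is hit twice, then both $xt$ and $zt$ are used, and we keep the color of $t$.
Color the inside of the triangle $xtz$ by Claim~\ref{cl:short}(a).
For each $R\in\{xt,zt\}$ that is a chord of $C$, solve $(H,R)$, where $H$ is the $R$-component that does not contain this triangle.
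In either case the extension creates no new conflict at a vertex whose color we kept, so we obtain a solution of $(G,P)$.
\end{proof}

We call the vertex $t$ in Claim~\ref{cl:chord} the \emph{ear} on $xz$.
It has degree two, and $L(t)=\{c(xt),c(zt)\}$ by Claim~\ref{cl:edges}.
By admissibility, the three edges of $xzt$ have three different colors.
In particular $x,z\notin V(P)$, since by Claim~\ref{cl:edges} a vertex of $P$ would hit both of the other vertices of this triangle.
We will color ears using the following fact.
\begin{itemize}
\item[(E)] Give the ear $t$ on $xz$ the color $c(xt)$.
Then $zt$ is not a conflict, whatever the color of $z$ is.
If $x$ hits $z$, then $xt$ is not a conflict either.
\end{itemize}
Thus an ear on a used edge can always be colored without a conflict.

Let $F$ be the cycle obtained from $C$ by replacing the path $xtz$ with the edge $xz$ for every ear $t$.
The cycle $F$ contains $P$ and has no chords.
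Every vertex of $G$ is on $F$, is an ear, or is an $L3$-vertex inside $F$.
Let
\[
u=v_0,\ v_1,\ \dots,\ v_m,\ v_{m+1}=u'
\]
be the path from $u$ to $u'$ in $F$ other than $P$.
By Claim~\ref{cl:edges}, $m\ge1$.
Put $a_i=c(v_iv_{i+1})$, and let $t_i$ be the ear on $v_iv_{i+1}$ if there is one.
There are no ears $t_0$ and $t_m$.
Claim~\ref{cl:edges} also gives
\[
a_0=\varphi(u),\qquad a_m=\varphi(u'),\qquad a_{i-1},a_i\in L(v_i)\quad\text{for } 1\le i\le m.
\]

\begin{claim}\label{cl:segment}
There is no set $X=\{v_1,\dots,v_j\}$ with $1\le j\le\min\{3,m\}$ that has a coloring from $L$ with all of the following properties:
\begin{itemize}
\item[\rm(X1)] $\varphi(v_1)\ne a_0$ and $\varphi(v_j)\ne a_j$,
\item[\rm(X2)] the edge $v_iv_{i+1}$ is used whenever $1\le i<j$,
\item[\rm(X3)] if $j=2$ and $v_1v_2$ is a conflict, then $m=2$,
\item[\rm(X4)] if $j=3$, then $v_2v_3$ is not a conflict, and $v_2$ is the only common neighbor of $v_1$ and $v_3$.
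\end{itemize}
\end{claim}

\begin{proof}
Suppose that $X$ has such a coloring.
By (X2) and (E), the ears $t_i$ with $i<j$ can be colored without conflicts.
If $t_j$ exists, give it the color $c(v_jt_j)$.
The only possible conflicts among these vertices are $v_1v_2$ and $v_jt_j$.
If both occur, then $j=3$ by (X3), so they form a matching.

Let $G'$ be obtained by deleting $X$ and the ears just colored.
Whenever a vertex inside $F$ is hit by some $v_i\in X$, remove $\varphi(v_i)$ from its list.
By (X2), (X4) and Lemma~\ref{lem:used}, each list loses at most one color.
A vertex that loses a color had a neighbor in $X$, so it is on the outer face of $G'$.
Claim~\ref{cl:twice} gives (iii).
Hence $(G',P)$ with the reduced lists is a smaller instance, and we solve it.

It remains to check the edges from the deleted vertices to $G'$.
Those going inside $F$ are not conflicts, by the choice of the lists.
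Since $F$ has no chords, the only others are $v_0v_1$, $v_jv_{j+1}$ and $t_jv_{j+1}$.
These are not conflicts by (X1) and (E).
So we have a solution of $(G,P)$.
\end{proof}

We apply Claim~\ref{cl:segment} several times.
If $a_0=a_1$, we could take $j=1$ and give $v_1$ the other color of its list.
Hence $a_0\ne a_1$.
It follows that $m\ge 2$, since otherwise $v_1$ is hit twice by $V(P)$.
For the rest of the proof, set
\[
\varphi(v_1)=a_1 .
\]
Then $v_0v_1$ is not a conflict, and $v_1v_2$ is used.

If $a_1=a_2$, we could take $j=2$ and give $v_2$ the other color of its list.
Hence $L(v_2)=\{a_1,a_2\}$ with $a_1\ne a_2$.
If $m=2$, we could take $j=2$ and $\varphi(v_2)=a_1$.
Hence $m\ge3$.

Once $v_3$ has any color, we can color $v_2$ by the rule
\begin{equation}\label{eq:rule}
\varphi(v_2)=
\begin{cases}
a_1 & \text{if } \varphi(v_3)=a_2,\\
a_2 & \text{otherwise.}
\end{cases}
\end{equation}
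In both cases $v_2v_3$ is used and is not a conflict.
If $v_2$ were the only common neighbor of $v_1$ and $v_3$, we could take $j=3$, choose $\varphi(v_3)\in L(v_3)\setminus\{a_3\}$, and use~\eqref{eq:rule}.
Therefore $v_1$ and $v_3$ have a common neighbor $z\ne v_2$.

The cycle $F$ has no chords and has at least five vertices, so $z$ is neither on $F$ nor an ear.
Thus $z$ is inside $F$.
Choose $z$ so that the cycle $K=v_1v_2v_3z$ has as few vertices inside as possible.
Then no vertex inside $K$ is adjacent to both $v_1$ and $v_3$.

Let $G'$ be obtained from $G$ by deleting $v_1$, $v_2$, the ears $t_1$ and $t_2$ if they exist, and all vertices inside $K$.
In $G'$, the only neighbors of $v_2$ are $v_3$ and possibly $z$, and every neighbor of $v_1$ other than $u$ is inside $F$.
We reduce the lists in two ways:
\begin{itemize}
\item remove $a_1$ from the list of each vertex of $G'$ inside $F$ that is hit by $v_1$;
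\item if $v_2z$ is an edge, remove $c(v_2z)$ from the list of $z$.
\end{itemize}
If both rules apply to $z$, then $c(v_1z)=a_1=c(v_1v_2)$, and admissibility gives $c(v_2z)=a_1$.
So each list loses at most one color.
Every vertex that loses a color is a neighbor of $v_1$, and hence lies on the outer face of $G'$.
By Claim~\ref{cl:twice}, $(G',P)$ with these lists is a smaller instance.

Solve this instance, and then color $v_2$ by~\eqref{eq:rule}.
No edge from $\{v_1,v_2\}$ to $G'$ is a conflict.
Both $v_1v_2$ and $v_2v_3$ are used.
So we can color $t_1$ and $t_2$ without conflicts by~(E), and color the inside of $K$ by Claim~\ref{cl:short}(c).
The new conflicts are a matching on the vertices inside $K$ and possibly the edge $v_1v_2$.
They are disjoint from each other and from $G'$.
We have solved $(G,P)$, and this contradiction proves the theorem.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

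Conjecture~\ref{conj} asks whether the matching in Theorem~\ref{thm:main} can be taken to be empty.
The hypothesis of Theorem~\ref{thm:strong} is too weak for that.
Take a triangle $x_1x_2x_3$ with $L(x_i)=\{0,i\}$, and for each pair $i<j$ add a common neighbor of $x_i$ and $x_j$ with the list $\{i,j\}$.
This is a $(2,1)$-list assignment of an outerplanar graph.
In a proper coloring, two vertices $x_i$ and $x_j$ would have the colors $i$ and $j$, and their added neighbor could not be colored.
So the defect in Theorem~\ref{thm:outer} is optimal, and an inductive proof of the conjecture has to keep more colors on the outer face than we do.

We end with the examples promised in the introduction.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
For the first statement, take nonadjacent vertices $u$ and $v$ with lists $\{1,2\}$ and $\{3,4\}$.
For each pair $(a,b)\in L(u)\times L(v)$, add $2s+1$ common neighbors with the list $\{a,b\}$.
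In every coloring, one of $u$ and $v$ has at least $s+1$ neighbors of its own color.

For the second statement, give $u$ and $v$ the lists $\{1,2,3\}$ and $\{4,5,6\}$.
For $(a,b)\in L(u)\times L(v)$, let $H_{a,b}$ consist of the five paths
\[
uz_1v,\qquad uy_1y_1'v,\qquad uxv,\qquad uy_2y_2'v,\qquad uz_2v,
\]
drawn in this order, together with the edges $xy_i$, $xy_i'$ and $y_iz_i$ for $i=1,2$.
The lists are
\[
L(x)=\{a,b,7\},\quad L(y_i)=\{a,7,8\},\quad L(y_i')=\{b,7,8\},\quad L(z_i)=\{a,b,8\}.
\]
Take three copies of each $H_{a,b}$, any two of which share only $u$ and $v$.
The result is a planar graph with a $(3,2)$-list assignment.

Suppose that it has a coloring with defect $1$, in which $u$ has color $a$ and $v$ has color $b$.
In at least one copy of $H_{a,b}$, no neighbor of $u$ has color $a$ and no neighbor of $v$ has color $b$.
In that copy, $x$ has color $7$, both $z_1$ and $z_2$ have color $8$, and the other four vertices have color $7$ or $8$.
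At most one neighbor of $x$ has color $7$, so for some $i$ both $y_i$ and $y_i'$ have color $8$.
Then $y_i$ has two neighbors of its own color, namely $y_i'$ and $z_i$, a contradiction.
\end{proof}

\end{document}
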